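# When Quantize-and-Bin Gives the Exact Low-Distortion Rate Region for Correlated Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $L$ correlated Gaussian sources that are compressed separately, each under its own mean squared error constraint. We give an explicit condition on the covariance matrix under which the entire rate region equals the Gaussian Berger–Tung region whenever all distortions are below a positive threshold. We also give a condition under which no threshold exists, because structured codes enlarge the region at arbitrarily small distortions. For three terminals the two conditions are complementary outside a null set of covariances. Both results come from the problem of reconstructing linear functions. For two encoders and $T=a_1X_1+a_2X_2$, quantize-and-bin is exactly optimal at small distortion if the variance of $T$ exceeds that of the smaller summand. It loses a constant rate if the variance of $T$ is below that of both summands. For the difference of two unit-variance sources, the critical correlation is $1/2$.

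## I. Introduction

The lossy counterpart of the Slepian–Wolf problem asks for the rates at which separately encoded sources can be reproduced with given distortions. The standard inner bound, due to Berger [2] and Tung [3], quantizes each source and bins the quantization indices. Wagner, Tavildar and Viswanath [4] proved that it is tight for two Gaussian sources. For three or more sources the rate region is unknown.

Several partial solutions concern small distortions.

- Zamir and Berger [5] showed that the inner bound is asymptotically tight.
- Oohama [1] determined the region under a small weighted *sum* distortion. He left open the problem of finding an explicit matching condition for *individual* constraints.
- Wang, Chen and Wu [6] determined the sum rate at small individual distortions; see also [7].
- Wang and Chen [8] treated each supporting hyperplane, with a threshold that can depend on the hyperplane.
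- Chen, Sun and Xu [9] point out this lack of uniformity, and obtain a uniform threshold for two finite-alphabet sources.

In this paper we show that a uniform threshold exists for some Gaussian sources and not for others. For three terminals we determine which, outside a null set.

The difficulty lies where some encoders have much higher rates than their own constraints require. They then help another encoder $k$ by conveying the single linear function $\mathrm E[X_k\mid X_i,\ i\ne k]$. This is a Gaussian version of the Körner–Marton problem [10].

For two sources with correlation $\rho>0$ and the function $X_1-cX_2$, the case $c\le0$ was solved in [4]. For $c>0$, Krithivasan and Pradhan [11] showed that lattices can beat quantize-and-bin. For $c=1$ and small distortion, their sum rate does so when $\rho>3/5$. Wagner [12] improved their scheme and obtained constant-gap bounds. Yang and Xiong [13] proved sum-rate tightness for certain $c$ at *large* distortion. We find the exact boundary at small distortion, which for $c=1$ is $\rho=1/2$.

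Our criterion has a lossless analogue. For the binary modulo sum $Z$ of $X$ and $Y$, Slepian–Wolf coding is optimal if $H(Z)\ge\min\{H(X),H(Y)\}$ [14, Problem 16.23]. Tsujino and Watanabe [15] proved that this condition is also necessary, by comparing exponents of rare confusions. Our coding argument is of the same kind and uses the layering of Ahlswede and Han [16].

Our converse starts from the conditioning and linear estimation arguments of [1], [6]. The additional step is to supply Gaussian side information in the direction of the desired function until the encoders, one after another, can be decoded from their own messages.

## II. Problem Statement and Previous Results

### A. Formal Statement of Problem

Logarithms are natural and $[L]=\{1,\dots,L\}$. Let $X(1),X(2),\dots$ be i.i.d. $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^L$, with $\Sigma\succ0$ and $K=\Sigma^{-1}$. For $H\succ0$ and an index set $S$, put
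$$H/S=([H^{-1}]_{SS})^{-1},\qquad K^S=K/S=(\Sigma_{SS})^{-1}.$$

Encoder $i$ maps $X_i(1),\dots,X_i(n)$ to a message $U_i$ taking $e^{nR_i}$ values. The best estimate is $\hat X(t)=\mathrm E[X(t)\mid U]$, and its *error matrix* is
$$E=\frac1n\sum_{t=1}^n\mathrm E\big[(X(t)-\hat X(t))(X(t)-\hat X(t))^{\mathsf T}\big].$$

*Problem 1 (linear functions).* The decoder reconstructs $\Gamma X$. With $W=\Gamma^{\mathsf T}\Gamma$, the constraint is $\operatorname{tr}(WE)\le\Delta$. The rank of $W$ is arbitrary. The remote problem of [1] with sum distortion has this form, after subtracting the error of estimating the remote source from the uncompressed observations.

*Problem 2 (individual distortions).* The constraints are $E_{ii}\le d_i$ for $i\in[L]$.

The rate regions $\mathcal R(W,\Delta)$ and $\mathcal R(d)$ consist of the rate vectors for which a sequence of codes meets the rates and constraints in the limit.

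### B. Inner Bounds and Previous Results

For a diagonal matrix $Q\succeq0$, a set $A\subseteq[L]$ and $S=[L]\setminus A$, put
$$D_Q=(K+Q)^{-1},\qquad f_A(Q)=\log\frac{\det(I+\Sigma Q)}{\det(I+\Sigma_{SS}Q_S)}.$$
Gaussian test channels with noise precisions $Q_i$ achieve the error matrix $D_Q$ at all rates satisfying [2], [3]
$$2\sum_{i\in A}R_i\ge f_A(Q)\qquad\text{for all }A\subseteq[L].\tag{1}$$

Let $\mathcal R^{\rm G}(W,\Delta)$ and $\mathcal R^{\rm G}(d)$ be the unions of the sets (1) over those $Q$ for which $D_Q$ meets the constraints. Let $\bar{\mathcal R}^{\rm G}$ denote the corresponding regions with time sharing and closure. Then $\mathcal R^{\rm G}\subseteq\bar{\mathcal R}^{\rm G}\subseteq\mathcal R$.

Since $f_{\{i\}}(Q)\ge\log(1+Q_i/K_{ii})$, bounded rates force bounded $Q$. Hence, to prove $\mathcal R=\mathcal R^{\rm G}$ at small distortion, it suffices to find for each single code of small distortion a matrix $Q$ that satisfies (1) and has no larger distortion.

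## III. Main Results

### A. Matching Condition

**Definition 1.** Let $H\succ0$ and $W\succeq0$, with all $W_{ii}>0$. The pair $(H,W)$ is *resolvable* if the indices can be ordered so that, for each $i$,
$$u^{\mathsf T}Hu>H_{ii}u_i^2$$
for every nonzero $u\in\ker W$ that vanishes at the indices preceding $i$.

For $H=K$ this says
$$\operatorname{Var}(X_i\mid\Gamma X,\ \text{preceding sources})<\operatorname{Var}(X_i\mid\text{all other sources}).$$
For fixed $W$, resolvability is an open condition on $H$.

**Theorem 1.** If $(K,W)$ is resolvable, there is $\Delta_0>0$ such that $\mathcal R(W,\Delta)=\mathcal R^{\rm G}(W,\Delta)$ for all $0<\Delta\le\Delta_0$.

The matching conditions of [1] require $W\succ0$, in which case resolvability is automatic.

### B. Failure of Matching

Write $z\circ u$ for the entrywise product.

**Definition 2.** Let all $W_{ii}>0$. A nonzero $u\in\ker W$ is a *short null vector* of $(H,W)$ if
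$$u^{\mathsf T}Hu<(z\circ u)^{\mathsf T}H(z\circ u)$$
for all $z\in\{0,\pm1\}^L$ with $z\circ u\notin\{0,u,-u\}$.

Put
$$r(\Delta)=\frac12\log\det\Sigma+\frac12\sum_i\log\frac{LW_{ii}}\Delta .$$

**Theorem 2.** Suppose $(K,W)$ has a short null vector.

a) There is a constant $C$ such that every point of $\bar{\mathcal R}^{\rm G}(W,\Delta)$ has sum rate at least $r(\Delta)-C\Delta$.

b) For each $\beta>0$ there is $\delta>0$ such that, for all small $\Delta$, some code has $\operatorname{tr}(WE)\le\Delta$, $\max_iE_{ii}\le\beta$, and sum rate at most $r(\Delta)-\delta$.

**Corollary 1.** Let $L=2$ and $T=\Gamma X=a_1X_1+a_2X_2$ with $a_1a_2\ne0$. Put $v=\min_i\operatorname{Var}(a_iX_i)$.

a) If $\operatorname{Var}T>v$, the rate region equals $\mathcal R^{\rm G}$ at all small distortions.

b) If $\operatorname{Var}T<v$, the minimum sum rate is below that of $\bar{\mathcal R}^{\rm G}$ by at least a positive constant at all small distortions.

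*Proof.* The kernel of $W$ is spanned by $u=(1/a_1,-1/a_2)$. Multiplying $u^{\mathsf T}Ku$, $K_{11}u_1^2$ and $K_{22}u_2^2$ by $a_1^2a_2^2\det\Sigma$ gives $\operatorname{Var}T$, $\operatorname{Var}(a_2X_2)$ and $\operatorname{Var}(a_1X_1)$, respectively. So $(K,W)$ is resolvable in case a).

In case b), $u^{\mathsf T}Ku<K_{ii}u_i^2$ for both $i$. The remaining pattern $z=\pm(1,-1)$ gives $2K_{11}u_1^2+2K_{22}u_2^2-u^{\mathsf T}Ku$, which is also larger than $u^{\mathsf T}Ku$. So $u$ is short. ∎

For unit variances and correlation $\rho$, case b) occurs exactly when
$$a_1a_2\rho<0\quad\text{and}\quad\frac1{2|\rho|}<\Big|\frac{a_1}{a_2}\Big|<2|\rho|.\tag{2}$$

## IV. Application to the Multiterminal Source Coding Problem

We now turn to Problem 2, with $L\ge2$. For each $k$, write
$$T_k=\mathrm E[X_k\mid X_i,\ i\ne k]=\sum_{i\ne k}a_{ki}X_i,\qquad a_{ki}=-K_{ki}/K_{kk}.$$
Put $W^{(k)}=(a_{ki}a_{kj})_{i,j\ne k}$ and $K^{(k)}=K^{[L]\setminus\{k\}}$. Throughout this section, $K$ is assumed to have no zero entry.

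**Theorem 3.** If $(K^{(k)},W^{(k)})$ is resolvable for every $k$, there is $\Delta_0>0$ such that
$$\mathcal R(d)=\mathcal R^{\rm G}(d)\qquad\text{for all }d\in(0,\Delta_0]^L.$$

The ratios $d_i/d_j$ are unrestricted, and no time sharing is needed.

**Theorem 4.** If $(K^{(k)},W^{(k)})$ has a short null vector for some $k$, then $\mathcal R(d)\ne\bar{\mathcal R}^{\rm G}(d)$ for every positive $d$ with $d_k<1/K_{kk}$.

The computation in the proof of Corollary 1 now gives the following.

**Corollary 2.** Let $L=3$ and
$$g=\min_k\Big\{\operatorname{Var}T_k-\min_{i\ne k}\operatorname{Var}(a_{ki}X_i)\Big\}.$$
If $g>0$, then $\mathcal R(d)=\mathcal R^{\rm G}(d)$ for all sufficiently small $d$. If $g<0$, then $\mathcal R(d)\ne\bar{\mathcal R}^{\rm G}(d)$ for all sufficiently small $d$.

By (2), $g>0$ whenever all pairwise correlations are below $1/2$ in absolute value.

For example, let $X_1,X_2$ have unit variances and correlation $\rho>0$. Let $X_3=X_1-X_2+N$, where $N$ is independent with variance $2$. The correlations involving $X_3$ are below $1/2$ in absolute value, and $T_3=X_1-X_2$. So a threshold exists for $\rho<1/2$ and does not exist for $\rho>1/2$.

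**Corollary 3.** Let $L\ge3$, and scale the sources so that all $K_{ii}=1$. If the least eigenvalue of $K$ exceeds $(L-2)/(L-1)$, the conclusion of Theorem 3 holds.

*Proof.* Fix $k$ and order the other indices by decreasing $|K_{ki}|$. Let $u\in\ker W^{(k)}$ be nonzero and vanish before $i$. Then $|u_i|\le\sum_{j\text{ after }i}|u_j|$, so $u_i^2\le\frac{L-2}{L-1}\|u\|^2$. Extending $u$ by $u_k=0$ gives $u^{\mathsf T}K^{(k)}u=u^{\mathsf T}Ku>u_i^2\ge K^{(k)}_{ii}u_i^2$. ∎

## V. Proofs of the Results

We use some elementary matrix facts. Let $P\succ0$, $M\succeq0$, $D=P^{-1}$ and $D'=(P+cM)^{-1}$ with $c\ge0$. Then
$$cD'MD'\preceq D-D'\preceq cDMD,\qquad D'MD'\preceq DMD.\tag{3}$$
The last inequality follows from $D'M^{1/2}=DM^{1/2}(I+cM^{1/2}DM^{1/2})^{-1}$.

Now let $H$ be bounded and let $q=\min_iQ_i$ be large. Then
$$(H+Q)^{-1}=Q^{-1}-Q^{-1}\big(H+O(1/q)\big)Q^{-1}.\tag{4}$$
Since $\partial f_A/\partial Q_i=[D_Q]_{ii}-\mathbf 1_{i\in S}[(K^S+Q_S)^{-1}]_{ii}$, it follows that
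$$Q_i\,\frac{\partial f_A}{\partial Q_i}=\mathbf 1_{i\in A}+O(1/q).\tag{5}$$

### A. Derivation of the Outer Bounds

Fix a code. For $S\subseteq[L]$ and $H\succeq K^S$, let $Y_H$ be memoryless side information, jointly Gaussian with $X_S$, such that $\operatorname{Cov}(X_S\mid Y_H)=H^{-1}$. One choice is $(H-K^S)^{1/2}X_S+N$ with $N$ standard Gaussian.

The conditional mean of $X_S$ is a sufficient statistic, and its joint law with $X_S$ is determined by $H$. The quantities below therefore depend only on $H$ and not on the choice of $Y_H$. Let $E_S(H)$ be the error matrix of $X_S$ given $(U_S,Y_H)$.

Let $\tau$ be a large constant, to be chosen independently of the code. Define
$$Q_i=\frac1{E_{\{i\}}(\tau)}-\tau\ \ge0.$$
With $P=H+Q_S$, put
$$D_S(H)=P^{-1},\qquad B_S(H)=P\,E_S(H)\,P-P,$$
$$\Phi_S(H)=\frac2n\,h(X_S^n\mid U_S,Y_H^n)-\log\det\big(2\pi e\,D_S(H)\big).$$
Thus $B_S$ and $\Phi_S$ measure the excess error and the excess entropy relative to the Gaussian test channels $Q$.

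**Lemma 1.** Let $K^S\preceq H\preceq H'$.

a) $B_S(H')\preceq B_S(H)$.

b) If $H$ is block diagonal, then $B_S(H)$ is the direct sum, and $\Phi_S(H)$ the sum, of the corresponding quantities for the blocks.

c) For $T\subseteq S$, we have $[B_S(H)]_{TT}\preceq B_T(H/T)$.

d) With $N=D_S(H)-D_S(H')$,
$$\operatorname{tr}\big(B_S(H')N\big)\le\Phi_S(H)-\Phi_S(H')\le\operatorname{tr}\big(B_S(H)N\big).$$

The proof is in the Appendix.

By b) and the choice of $Q$, we have $B_S(\tau I)=0$. Hence for $H\preceq\tau I$ we have $B_S(H)\succeq0$, and
$$G_S(H):=\Phi_S(H)-\Phi_S(\tau I)$$
is nonnegative and nonincreasing in $H$. Write $G=G_{[L]}(K)$. The error matrix of the code is
$$E=D_Q+\Xi,\qquad \Xi=D_QB_{[L]}(K)D_Q\succeq0.\tag{6}$$

For $S=[L]\setminus A$ we have
$$n\sum_{i\in A}R_i\ge I(X^n;U)-I(X^n;U_S),\qquad \frac2nI(X^n;U_S)=\log\det(I+\Sigma_{SS}Q_S)-\Phi_S(K^S).$$
Each $\Phi_{\{i\}}(\tau)\le0$ by the maximum entropy bound. Using b), we obtain
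$$2\sum_{i\in A}R_i\ge f_A(Q)-G+G_S(K^S)\ge f_A(Q)-G.\tag{7}$$

The next lemma is the core of the converse. It bounds the excess entropy by the excess error in the directions of $W$ alone.

**Lemma 2.** Let $H\succeq K^S$ and let $(H,W)$ be resolvable. For every sufficiently large $\tau$ there are $C$ and $q_0$, independent of the code, such that $\min_{i\in S}Q_i\ge q_0$ implies
$$G_S(H)\le C\operatorname{tr}\big(B_S(H)\,DWD\big),\qquad D=D_S(H).$$

*Proof.* Drop the subscript $S$, and number its elements $1,\dots,m$ in the order of Definition 1. Let $J_k$ be the projection on the first $k-1$ coordinates, and let $x=\operatorname{tr}(B(H)DWD)$.

The form $H-H_{kk}e_ke_k^{\mathsf T}$ is positive definite on $\ker(W+J_k)$. By compactness there are $t,\epsilon>0$ such that, for $k\le m$,
$$H+t(W+J_k)\succeq(H_{kk}+\epsilon)e_ke_k^{\mathsf T}+\epsilon I.\tag{8}$$
Let $\Lambda_k$ be $\tau I$ with its $k$th diagonal entry replaced by $H_{kk}+\epsilon$. For large $\tau$ we have $H\preceq\Lambda_k\preceq\tau I$ and $H+t(W+I)+I\preceq\tau I$.

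Put $y_k=B_{\{k\}}(H_{kk}+\epsilon)/Q_k^2\ge0$. By Lemma 1 a) and b),
$$B(H)\succeq B(\Lambda_k)=Q_k^2y_k\,e_ke_k^{\mathsf T}.$$
By (4), $Q_k^2[DWD]_{kk}=W_{kk}+O(1/q_0)$. So for large $q_0$,
$$y_k\le2x/W_{kk}.\tag{9}$$

For $k=1,\dots,m+1$, define
$$D_k=D-tDWD-tQ^{-1}J_kQ^{-1},\qquad H_k=D_k^{-1}-Q.$$
Since $D^{-1}Q^{-1}=I+O(1/q_0)$, we can write $D_k=D-DM_kD$ with $M_k=t(W+J_k)+O(1/q_0)$. Thus $D_k\succ0$, and
$$H_k=H+M_k(I-DM_k)^{-1}=H+t(W+J_k)+O(1/q_0).$$
It follows that $H\preceq H_1\preceq\dots\preceq H_{m+1}\preceq\tau I$. By (8), $H_k/\{k\}\ge H_{kk}+\epsilon$. Lemma 1 a) and c) then give
$$[B(H_j)]_{kk}\le Q_k^2y_k\qquad(j\ge k).\tag{10}$$

Apply the upper bound of Lemma 1 d) along this chain.

- From $H$ to $H_1$, the decrement is $N=tDWD$, which contributes at most $tx$.
- From $H_k$ to $H_{k+1}$, it is $N=tQ_k^{-2}e_ke_k^{\mathsf T}$, which contributes at most $ty_k$ by (10).
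- From $H_{m+1}$ to $\tau I$, it satisfies $N\preceq Q^{-1}-(\tau I+Q)^{-1}\preceq\tau Q^{-2}$. As $B(H_{m+1})\succeq0$, this contributes at most $\tau\sum_ky_k$ by (10).

Hence $G_S(H)\le tx+(t+\tau)\sum_ky_k$, and (9) completes the proof. ∎

*Proof of Theorem 1.* Take a code with small $\Delta=\operatorname{tr}(WE)$. By (6), $E\succeq D_Q\succeq e_ie_i^{\mathsf T}/(K_{ii}+Q_i)$. Thus $Q_i\ge W_{ii}/\Delta-K_{ii}$, and all $Q_i$ are large. Lemma 2 gives $G\le Cx$, where $x=\operatorname{tr}(W\Xi)$.

Put $\theta=x/\Delta\in[0,1]$ and $Q'=Q/(1+\theta)$. Then
$$\operatorname{tr}(WD_{Q'})\le(1+\theta)(\Delta-x)\le\Delta.$$
By (5), for nonempty $A$ and small $\Delta$,
$$f_A(Q)-f_A(Q')\ge\tfrac12\log(1+\theta)\ge\frac x{4\Delta}\ge G.$$
By (7), the rates of the code satisfy (1) for $Q'$. ∎

*Proof of Theorem 3.* Take a code with small $\Delta=\max_iE_{ii}$. As above, $Q_i\ge1/\Delta-K_{ii}$. For nonempty $A$, put $S=[L]\setminus A$ and $\xi=\operatorname{tr}\Xi_{AA}$. Put also
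$$b=G_S(K^S)-G_S(K_{SS})\ge0,$$
with $b=0$ if $S$ is empty. We first show that there are constants $C_1\ge1$ and $C_2$, depending only on $K$, such that
$$G_S(K^S)\le C_2b,\tag{11}$$
$$G-G_S(K^S)\le C_1\xi-b/2.\tag{12}$$
If $S$ is empty, Lemma 1 d) and (3) give $G\le\tau\xi$, which suffices. So assume that $S$ is nonempty.

*Step 1: proof of (11).* Let
$$W=K_{SS}-K^S=K_{SA}K_{AA}^{-1}K_{AS},\qquad H_s=K^S+sW,\qquad D_s=D_S(H_s).$$

We check that $(K^S,W)$ is resolvable. Pick $k\in A$. All $W_{ii}>0$, because $K_{ki}\ne0$. If $Wu=0$, then $u$ extended by zeros lies in $\ker W^{(k)}$, and
$$u^{\mathsf T}K^Su=u^{\mathsf T}Ku=u^{\mathsf T}K^{(k)}u.$$
Also $K^S_{ii}\le K^{(k)}_{ii}$, since conditioning on fewer sources leaves a larger variance. So the ordering for $k$, restricted to $S$, has the required property.

By openness, fix $s\in(0,1/2]$ such that $(H_s,W)$ is resolvable for every $S$. Put $\epsilon=s/8$ and $\kappa=\|K\|$. Choose $\tau\ge(2+1/\epsilon)\kappa$ large enough for Lemma 2 to apply to all these pairs.

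Let $x=\operatorname{tr}(B_S(H_s)D_sWD_s)$. The lower bound of Lemma 1 d) and (3) give
$$sx\le G_S(H_0)-G_S(H_s)\le b.\tag{13}$$
By Lemma 2, $G_S(H_0)\le b+G_S(H_s)\le b+Cx\le(1+C/s)b$. This is (11).

*Step 2: proof of (12).* Let $\Pi$ be the projection on the coordinates in $A$. In the block order $(S,A)$, put
$$H'=K+\kappa\Pi,\qquad H''=H_{1+\epsilon}\oplus\tau I.$$
Both are $\preceq\tau I$. Schur complements and the choice of $\tau$ give
$$0\preceq H''-H'=\begin{pmatrix}\epsilon W&-K_{SA}\\-K_{AS}&(\tau-\kappa)I-K_{AA}\end{pmatrix}\preceq2\epsilon W\oplus2\tau I.$$
Write $B'=B_{[L]}(H')$ and $D'=D_{[L]}(H')$. By Lemma 1 b), $G_{[L]}(H'')=G_S(H_{1+\epsilon})\le G_S(H_1)$. Apply Lemma 1 d) and (3) from $K$ to $H'$, and then from $H'$ to $H''$. This gives
$$G\le\kappa\xi+2\epsilon\operatorname{tr}\big(B'D'(W\oplus0)D'\big)+2\tau\operatorname{tr}(B'D'\Pi D')+G_S(H_1).\tag{14}$$
Since $0\preceq B'\preceq B_{[L]}(K)$, (3) gives $\operatorname{tr}(B'D'\Pi D')\le\xi$.

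For the other trace, write $W=FF^{\mathsf T}$ and recall that $D_1=(K_{SS}+Q_S)^{-1}$. Block inversion yields
$$D'\binom F0=\binom{D_1F}0-D'_{\cdot A}\,K_{AS}D_1F,$$
where $D'_{\cdot A}$ consists of the columns of $D'$ indexed by $A$. Here $\|K_{AS}D_1F\|=O(\Delta)\le1$. As $B'\succeq0$, it follows that
$$\operatorname{tr}\big(B'D'(W\oplus0)D'\big)\le2\operatorname{tr}(B'_{SS}D_1WD_1)+2\xi.$$

Now
$$H'/S=K_{SS}-K_{SA}(K_{AA}+\kappa I)^{-1}K_{AS}\succeq H_{1/2}\succeq H_s.$$
So $B'_{SS}\preceq B_S(H_s)$ by Lemma 1 a) and c). Also $D_1WD_1\preceq D_sWD_s$ by (3). Hence $\operatorname{tr}(B'_{SS}D_1WD_1)\le x$.

By (13), $4\epsilon x\le b/2$. Moreover $G_S(H_1)=G_S(K^S)-b$. Substituting in (14) proves (12).

*Step 3: choice of test channels.* Put $M=4C_1$ and
$$\theta_j=M\min\{\Xi_{jj},G\},\qquad\theta=\max_j\theta_j,\qquad Q'_j=(1-\theta_j)Q_j+\theta.$$
Since $\theta\le M\Delta$, each $Q_j$ changes by a factor $1+O(\Delta)$ along the segment from $Q$ to $Q'$.

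By (4), the derivative of $D_{jj}$ along this segment satisfies
$$\sum_i(\theta_iQ_i-\theta)D_{ij}^2\le\theta_jQ_jD_{jj}^2-\theta D_{jj}^2+O(\Delta)\frac{\theta}{Q_j^2}\le\frac{2\theta_j}{Q_j}\le\Xi_{jj}$$
for small $\Delta$. Hence $[D_{Q'}]_{jj}\le E_{jj}$ by (6).

By (5) and $\theta\le MG$,
$$f_A(Q')\le f_A(Q)-\tfrac12\sum_{j\in A}\theta_j+O(\Delta)MG.\tag{15}$$
There are two cases.

- Suppose $\Xi_{jj}\ge G$ for some $j\in A$. Then $\theta_j=MG$, and (15) gives $f_A(Q')\le f_A(Q)-G$ for small $\Delta$.
- Otherwise $\sum_{j\in A}\theta_j=4C_1\xi$. By (11) and (12), $G\le C_1\xi+C_2b$. So for small $\Delta$, (15) and (12) give
$$f_A(Q')\le f_A(Q)-C_1\xi+b/2\le f_A(Q)-G+G_S(K^S).$$

In both cases (7) gives $2\sum_{i\in A}R_i\ge f_A(Q')$. The matrix $Q'$ does not depend on $A$, so the rates satisfy (1) for $Q'$. ∎

### B. Derivation of the Inner Bound

*Proof of Theorem 2 a).* Let $\Delta_Q=\operatorname{tr}(WD_Q)$. If $\Delta_Q$ is small, then $Q_i\ge W_{ii}/\Delta_Q-K_{ii}$ for all $i$. So (4) gives $\sum_iW_{ii}/Q_i\le\Delta_Q+O(\Delta_Q^2)$. Combining $\det(I+\Sigma Q)\ge\det\Sigma\det Q$ with the arithmetic–geometric mean inequality, we obtain
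$$\tfrac12\log\det(I+\Sigma Q)\ge r(\Delta_Q)-C\Delta_Q.\tag{16}$$
The left side is nonnegative, so (16) holds for all $Q$ after enlarging $C$. The right side is convex and decreasing in $\Delta_Q$, so the bound survives time sharing. ∎

*Proof of Theorem 2 b).* Let $u$ be a short null vector and let $\lambda$ be large. Put $\alpha=u^{\mathsf T}Ku$, and let $\alpha'>\alpha$ be the least of the competing values in Definition 2.

Each encoder folds one distant interval onto another. Define
$$Z_i=\mathbf 1\{u_i\ne0,\ |X_i-\lambda u_i/2|\le1\},\qquad V_i=X_i-\lambda u_iZ_i.$$
Fix $i_0$ with $u_{i_0}\ne0$. Since $\Gamma u=0$,
$$\Gamma X=\Gamma V+\lambda\Gamma\big(u\circ(Z-Z_{i_0}\mathbf 1)\big).\tag{17}$$
So the decoder needs only $V$ and the differences $Z_i-Z_{i_0}$ on the support of $u$.

Let $p$ be the density of $X$. The folding is a piecewise translation, so
$$h(V)=h(X)-H(Z\mid V).$$
If $\|v+\lambda u/2\|_\infty\le1$, both $v$ and $v+\lambda u$ are folded to $v$. Both have density at least $e^{-\lambda^2\alpha/8-O(\lambda)}$. Conditional entropy in nats is at least the minimum error probability. Therefore
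$$H(Z\mid V)\ge e^{-\lambda^2\alpha/8-O(\lambda)}.\tag{18}$$

Estimate $Z$ from $V$ by the most likely preimage. If this gives a wrong difference, then $p(X+\lambda z\circ u)\ge p(X)$ for some $z$ as in Definition 2. By the Gaussian tail bound, this has probability at most
$$\pi=3^Le^{-\lambda^2\alpha'/8}.$$
Let $h_2$ be the binary entropy function and put $\gamma=h_2(2\pi)+2\pi\log2$. By (18), we can fix $\lambda$ so large that $2\pi<1/2$,
$$2\delta:=H(Z\mid V)-L\gamma>0,\qquad\text{and}\qquad\lambda^2u_i^2\Pr\{Z_i=1\}\le\beta/4\ \text{ for all }i.$$

The code has two layers.

*First layer.* Apply the Berger–Tung theorem for real-valued sources with quadratic distortions [2], [3], [5] to $V$. Use the test channels $V_i+N_i$, where the $N_i$ are independent Gaussians of variance $(1-\Delta)\Delta/(LW_{ii})$. This yields a block code whose reconstruction $\hat V$ has $W$-weighted distortion below $\Delta$, and mean squared error $O(\Delta)$ in each coordinate.

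Its sum rate can be made arbitrarily close to $h(V+N)-h(N)$. Differential entropy is upper semicontinuous under weak convergence with converging second moments. So as $\Delta\to0$ the sum rate is at most
$$r(\Delta)-H(Z\mid V)+o(1).$$

*Second layer.* The preimage rule is locally constant off finitely many hyperplanes, and $V$ has a density. So for small $\Delta$, the rule applied to $\hat V$ gets the differences wrong with average probability less than $2\pi$. By Fano's inequality, each ternary sequence $(Z_i-Z_{i_0})^n$ has conditional entropy less than $n\gamma$ given $\hat V^n$.

Take many independent blocks. Every encoder in the support of $u$ applies the same random linear map over $\mathbb F_3$, of rate $\gamma$, to its sequence $Z_i$, as in [10]. By subtraction the decoder obtains the hash of each difference sequence. Random linear maps are two-universal, so the Slepian–Wolf argument recovers all differences with vanishing error probability. Since $\lambda$ is fixed, these errors have a vanishing effect on the distortion.

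By (17), the resulting code has $\operatorname{tr}(WE)\le\Delta$. Estimating $X_i$ by $\hat V_i$ shows that $E_{ii}\le\beta/2+O(\Delta)\le\beta$. The sum rate is at most $r(\Delta)-2\delta+o(1)$. ∎

*Proof of Theorem 4.* Put $S=[L]\setminus\{k\}$, $\sigma^2=1/K_{kk}$ and $R^0=\frac12\log(\sigma^2/d_k)$. Let $r$ now refer to the sources $X_S$ and the matrix $W^{(k)}$.

Apply Theorem 2 b) with $\beta=\min_id_i$. For small $\eta$, the encoders in $S$ meet their own constraints and convey $T_k$ with distortion $\eta$, at sum rate at most $r(\eta)-\delta$.

The decoder then has an estimate of $X_k$ with mean squared error at most $\sigma^2+\eta$. Wyner–Ziv coding [17] over blocks, with a Gaussian test channel and linear reconstruction, achieves distortion $d_k$ at rate
$$R_k=R^0+y_0/2,\qquad y_0=\log(1+\eta/\sigma^2).$$
So we have an achievable rate vector whose total rate is at most $r(\eta)+R^0-\delta+O(\eta)$.

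Suppose this vector lay in $\bar{\mathcal R}^{\rm G}(d)$. Up to arbitrarily small errors, it would then be attained by time sharing over matrices $Q$. Write $\langle\cdot\rangle$ for the time average. Let $\eta_Q$ be the error in $T_k$ given the test channel outputs indexed by $S$, and let $y=\log(1+\eta_Q/\sigma^2)$.

We have $f_{\{k\}}(Q)=\log\big((\sigma^2+\eta_Q)/[D_Q]_{kk}\big)$. Jensen's inequality gives
$$2R_k\ge\langle f_{\{k\}}\rangle\ge2R^0+\langle y\rangle,$$
so $\langle y\rangle\le y_0$.

Next, $\eta_Q\le\sigma^2ye^y$ and $\eta_Q\le\operatorname{Var}T_k$. So (16) implies, for some constant $C'$,
$$\tfrac12\log\det(I+\Sigma_{SS}Q_S)\ge r(\sigma^2y)-C'y.$$
The right side is convex and decreasing in $y$. Since $f_{[L]}=\log\det(I+\Sigma_{SS}Q_S)+f_{\{k\}}$, the total rate is at least
$$r(\sigma^2y_0)-C'y_0+R^0\ge r(\eta)+R^0-O(\eta).$$
This is a contradiction for small $\eta$. ∎

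## VI. Conclusion

Whether Gaussian quantize-and-bin attains the whole low-distortion rate region depends on the regressions of each source on the others. We have given an explicit sufficient condition and an explicit obstruction for any number of terminals. They are complementary for three terminals, and for linear functions of two sources, apart from null sets.

We have not settled the equality cases in Corollaries 1 and 2, or Problem 2 when $K$ has zero entries. With more encoders, a gap remains between Definitions 1 and 2. Our thresholds $\Delta_0$ are not optimized, and the rate region in the regime where structured codes help remains unknown.

## Appendix: Proof of Lemma 1

Drop the subscript $S$. Put $M=H'-H$, $P=H+Q$ and $P'=P+M$. The matrix $PE(H)P$ is the least error matrix for estimating $PX$ from $(U,Y_H)$. Realize $Y_{H'}$ as $(Y_H,Y)$, where $Y=M^{1/2}X+N'$ and $N'$ is independent standard Gaussian noise.

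a) Let $\phi$ be the best estimate of $PX$ from $(U,Y_H)$. Then $\phi+M^{1/2}Y$ estimates $P'X$ with error $PX-\phi-M^{1/2}N'$. Hence $P'E(H')P'\preceq PE(H)P+M$. Subtracting $P'$ gives the claim.

b) Given $Y_H$, the blocks of sources are independent. So are the blocks together with their own messages. For each block, $Y_H$ is Gaussian side information whose conditional precision is the corresponding block of $H$. The claim follows.

c) Let $\mu=\mathrm E[X\mid Y_H]$ and
$$\zeta=[H(X-\mu)]_T-(H/T)(X_T-\mu_T).$$
The vector $[H(X-\mu)]_T$ has covariance $H_{TT}$, and its cross-covariance with $X_T-\mu_T$ is $I$. So $\zeta$ has covariance $H_{TT}-H/T$ and is independent of $(X_T,Y_H)$. Because $U_T$ is a function of $X_T^n$, the sequence $\zeta^n$ is independent of $(X_T^n,Y_H^n,U_T)$.

With $\tilde P=H/T+Q_T$, we have
$$[PX]_T=\tilde PX_T+\zeta+(\text{a function of }Y_H).$$
Estimating this vector from $(U_T,Y_H)$ alone gives
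$$[PE(H)P]_{TT}\preceq\tilde PE_T(H/T)\tilde P+H_{TT}-H/T.$$
Subtracting $P_{TT}=H_{TT}+Q_T$ gives the claim.

d) Put $H_t=H+tM$ and $D_t=(H_t+Q)^{-1}$. The I-MMSE formula [18] states that, for a random vector $\omega$ of finite variance and standard Gaussian $N'$, the derivative of $I(\omega;\sqrt t\,\omega+N')$ in $t$ is half the minimum mean squared error of $\omega$. Apply it to $\omega=M^{1/2}X^n$, conditionally on $(U,Y_H^n)$. This gives
$$\Phi(H)-\Phi(H')=\int_0^1\operatorname{tr}\big(M(E(H_t)-D_t)\big)\,dt=\int_0^1\operatorname{tr}\big(B(H_t)D_tMD_t\big)\,dt.$$
Now use a), together with $D_tMD_t\succeq0$ and $\int_0^1D_tMD_t\,dt=D_0-D_1$. ∎
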